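\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\EP}{\mathrm{EP}}
\newcommand{\WTEP}{\widetilde{\mathrm{EP}}}
\newcommand{\WT}{\widetilde{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\title[Twisted conjugacy in Thompson's group $F$]{A short solution of the twisted conjugacy problem in Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burillo, Matucci and Ventura that twisted conjugacy is decidable in Thompson's group $F$, with the automorphism as part of the input. The problem is reduced to finding a path in a finite graph equipped with one integer counter. Apart from elementary facts, the proof uses only Brin's description of $\Aut(F)$ and the rationality of rotation numbers in Thompson's group $T$. No earlier conjugacy algorithm is assumed.
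\end{abstract}

\maketitle

\section{Introduction}

The conjugacy problem, one of Dehn's three decision problems, is well understood for Thompson's groups. Guba and Sapir \cite{GS} solved it for $F$, and Belk and Matucci \cite{BM} gave a common solution for $F$, $T$ and $V$. Kassabov and Matucci \cite{KM} solved the simultaneous version for $F$ by extending the piecewise-linear methods of Brin and Squier \cite{BS}. This paper concerns the variant which arises when one passes from a group to its extensions.

A finitely generated group $N$ has solvable \emph{twisted conjugacy problem} (TCP) if some algorithm takes $u,v\in N$ and $\varphi\in\Aut(N)$, the latter given by the images of the generators, and decides whether the equation
\begin{equation}\label{eq:TCP}
v=g^{-1}u\,\varphi(g)
\end{equation}
has a solution $g\in N$. Bogopolski, Martino and Ventura \cite{BoMV} showed that, for a finitely presented $N$ with this property, the conjugacy problem in an extension of $N$ by a torsion-free hyperbolic group reduces to the case where both elements lie in $N$. Matucci \cite[Question 4.3.6]{Mthesis} asked whether $F$ has solvable TCP, and the answer is the main theorem of \cite{BuMV}.

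\begin{thm}[Burillo--Matucci--Ventura, \cite{BuMV}]\label{thm:main}
The twisted conjugacy problem is solvable in Thompson's group $F$.
\end{thm}

Our purpose is to give a simpler proof. As noted in \cite{Mthesis}, a theorem of Brin turns \eqref{eq:TCP} into an equation $gz=yg$, where $y,z$ are eventually periodic homeomorphisms of the line and $g$ must lie in $F$. The argument of \cite{BuMV}, which is the only earlier one we know, first makes the fixed sets of $y$ and $z$ agree and then limits how far $g$ can shift them. It treats bounded intervals with the conjugacy algorithm of \cite{KM}, and unbounded ones with Mather invariants and a second algorithm from \cite{KM}. A further interval-by-interval construction handles orientation reversing maps. The present proof differs in three ways.

\begin{enumerate}
\item Fixed sets are never aligned, and no bound on the shift is needed. The intervals into which $\partial\Fix(z)$ cuts the line are read along the paths of a finite graph, and likewise for $y$. A conjugator corresponds to a path in the product of the two graphs, with one integer recording the slope passed from each interval to the next.
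\item Bounded intervals, half-lines and the whole line are treated by a single lemma. Where $z$ has no fixed points, the conjugators form the intersection of two cosets of cyclic groups, and we compute this intersection directly.
\item The orientation reversing case reduces, by one formula, to the orientation preserving case on a half-line.
\end{enumerate}

Several ideas are inherited, although we prove what we use of them. Extending a conjugator from its germ is the principle behind the stair algorithm of \cite{KM}, and comparing the extensions from the two ends is the principle behind Mather invariants \cite{BS,Mmather}. The passage to an equation with two unknown exponents, and the use of the Ghys--Sergiescu theorem on it, come from \cite{BuMV}. The interval version of that equation, to which our Lemma~\ref{lem:one} is closely related, is solved in \cite[Lemma 8.4]{KM}. Squaring an orientation reversing map is also done in \cite{BuMV}, where the formula of Lemma~\ref{lem:reverse} appears for involutions. Finally, Lemma~\ref{lem:counter} is a form of the classical emptiness test for one-counter automata, proved by the saturation method that goes back to Benois \cite{Benois}.

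The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:TCP}. In Section~\ref{sec:ext}, which is not needed for it, we add a brief account of the extensions of $F$ with unsolvable conjugacy problem found in \cite{BuMV}. For background on $F$ and $T$ we refer to \cite{CFP}.

\section{Twisted conjugacy in $F$}\label{sec:TCP}

\subsection{Dyadic maps and automorphisms of $F$}

Let $\D=\Z[1/2]$ be the set of dyadic numbers and let $\lambda(t)=t+1$. Maps are composed from right to left. A homeomorphism between intervals is \emph{dyadic} if each compact subinterval of its domain can be cut, at finitely many points of $\D$, into pieces on which the map has the form $t\mapsto\pm2^st+d$ with $s\in\Z$ and $d\in\D$. Such a map preserves $\D$ and its complement, and is affine near every non-dyadic point. Between any two compact intervals with dyadic endpoints we can construct an increasing dyadic homeomorphism, by cutting both into the same number of pieces whose lengths are powers of $2$.

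\begin{defin}
An increasing dyadic homeomorphism $I\to J$ of open intervals is \emph{admissible} if it is affine near each finite end of $I$ and is an integer translation near each infinite end.
\end{defin}

We use the standard model of $F$ as the group of admissible maps $\R\to\R$. Following \cite{BuMV}, we write $\WTEP_2$ for the group of dyadic homeomorphisms $f$ of $\R$ such that $f(t+1)=f(t)\pm1$ whenever $|t|$ is large, the sign being the orientation of $f$. The increasing ones form the subgroup $\EP_2$. An element of $\WTEP_2$ is specified by finite data, namely its restriction to a compact interval containing a full period of each tail. From these data we can compute products, inverses and fixed sets, and test equality.

Let $\WT$ be the centralizer of $\lambda$ in $\EP_2$. It consists of the lifts to $\R$ of the elements of Thompson's group $T$, acting on $\R/\Z$. These are the two results that we quote.

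\begin{thm}[Brin, {\cite[Theorem 1]{Brin}}]\label{thm:brin}
Every automorphism of $F$ has the form $g\mapsto\tau^{-1}g\tau$ with $\tau\in\WTEP_2$.
\end{thm}

\begin{thm}[Ghys--Sergiescu, \cite{GhS}]\label{thm:GS}
Every element of $T$ has a periodic point. Equivalently, for each $a\in\WT$ there are integers $m\geqslant1$ and $r$ such that $a^m\lambda^{-r}$ has a fixed point.
\end{thm}

A short direct proof of Theorem~\ref{thm:GS} is given by Calegari \cite{Cal}.

\subsection{An exponential equation in $\WT$}

We shall need to solve $ca^k=b^\ell$ for integers $k,\ell$. We begin with one unknown.

\begin{lem}\label{lem:one}
Let $A,B,C\in\WT$, where $A\neq B$ and each of $A,B$ has a fixed point. Then the set of $j\in\Z$ with $CA^j=B^j$ is finite and computable.
\end{lem}

\begin{proof}
It suffices to compute a finite list of candidates. Suppose that $t$ is a rational point moved by $B$, and that $Z$ is a given locally finite set of rationals. Then we can list the finitely many $j$ with $B^j(t)\in Z$. Indeed, the component $\Omega$ of $\R\setminus\Fix(B)$ containing $t$ is bounded, and $B^j(t)$ runs strictly monotonically from one end of $\Omega$ to the other. So we iterate in both directions until the finite set $Z\cap\Omega$ has been passed.

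Let $E=\{t\mid A(t)=B(t)\}$. If $E=\emptyset$, take a rational fixed point $t$ of $A$. Then $B$ moves $t$, and every solution satisfies $B^j(t)=C(t)$, so we are done. Otherwise, since $E\neq\R$, we can choose $t\in\partial E$, and this point is rational.

If $B(t)=t$, then $A(t)=t$ too, and on one side of $t$ the maps $A$ and $B$ have different slopes $\mu$ and $\nu$. For a solution $j$, the slope of $C=B^jA^{-j}$ on that side is $(\nu/\mu)^j$, which determines $j$.

If $B(t)\ne t$, note that a solution satisfies $B^jAB^{-j}=CAC^{-1}$. Hence $B^j$ carries $E$ onto the set $E'$ where $CAC^{-1}$ and $B$ agree. This set does not depend on $j$, so the first paragraph applies with $Z=\partial E'$.
\end{proof}

\begin{lem}\label{lem:two}
Let $a,b,c\in\WT$, where $a$ and $b$ have no fixed points. We can compute a finite set $K\subset\Z^2$ and a vector $w\in\Z^2$, possibly zero, such that
\[
\{(k,\ell)\in\Z^2\mid ca^k=b^\ell\}=K+\Z w .
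\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm:GS}, a search finds $m_1,m_2\geqslant1$ and $r_1,r_2$ such that $a^{m_1}\lambda^{-r_1}$ and $b^{m_2}\lambda^{-r_2}$ have fixed points. Since $a$ and $b$ have none, $r_1r_2\neq0$. Put $m=m_1r_2$, $n=m_2r_1$ and $r=r_1r_2$. Then $A=a^m\lambda^{-r}$ and $B=b^n\lambda^{-r}$ have fixed points.

Write $(k,\ell)=(k_0,\ell_0)+j(m,n)$ with $0\leqslant k_0<|m|$. As $\lambda$ is central, the equation becomes
\begin{equation}\label{eq:reduced}
CA^j=B^j,\qquad\text{where } C=b^{-\ell_0}ca^{k_0}.
\end{equation}
Take a rational fixed point $t$ of $B$. The map $A^j$ fixes a coset of $\Z$ pointwise, so it moves $t$ by less than $1$. Therefore \eqref{eq:reduced} implies
\[
b^{\ell_0}(t)=ca^{k_0}A^j(t)\in ca^{k_0}\big([t-1,t+1]\big).
\]
The $b$-orbit of $t$ is monotone and unbounded in both directions, so this leaves a finite computable list of pairs $(k_0,\ell_0)$.

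If $A\neq B$, apply Lemma~\ref{lem:one} to each pair and take $w=0$. If $A=B$, then \eqref{eq:reduced} says that $C=\id$. In that case let $K$ consist of the pairs for which this holds, and take $w=(m,n)$.
\end{proof}

\subsection{Orientation preserving case: conjugators between two cells}\label{ssec:cells}

In this subsection and the next we are given $y,z\in\EP_2$ and intervals
\[
X=(p,+\infty),\qquad Y=(q,+\infty),
\]
where either $p=q=-\infty$, or $p$ and $q$ are rational fixed points of $z$ and $y$ respectively. A \emph{conjugator} from a $z$-invariant open interval to a $y$-invariant one is an admissible map $h$ between them with $hz=yh$. We want to decide whether there is a conjugator $X\to Y$.

The \emph{cut points} of $z$ are the points of $X\cap\partial\Fix(z)$. They are rational, and finitely many lie in each bounded interval. They divide $X$ into open intervals, the \emph{cells} of $z$. On a cell, $z$ either is the identity or has no fixed point. The cut points and cells of $y$ are defined in the same way inside $Y$.

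Conjugators on adjacent cells can always be glued at a dyadic cut point. At a non-dyadic cut point $\alpha$ their slopes have to agree, so we keep a record of these slopes. Near such an $\alpha$ the map $z$ is affine, and $z'(\alpha)\neq1$ because $\alpha\in\partial\Fix(z)$. Since $z$ has finitely many slopes, we can fix an integer $M\geqslant1$ divisible by all the numbers $\log_2z'(\alpha)$.

\begin{defin}
Let $I$ be a cell of $z$. The \emph{exponent} of an admissible map $h$ (or of its germ) at an end $\alpha$ of $I$ is the integer
\[
M\,\frac{\log_2h'(\alpha)}{\log_2z'(\alpha)}
\]
if $\alpha$ is a non-dyadic cut point, where $h'(\alpha)$ is the slope on the side of $I$. At any other end, including an end of $X$, the exponent is $0$. For a cell $J$ of $y$, let $S(I,J)\subseteq\Z^2$ be the set of pairs (left exponent, right exponent) of the conjugators $I\to J$.
\end{defin}

Call a subset of $\Z^2$ \emph{basic} if it has the form $(e,e')+\Z(d,d')$ with $dd'=0$ or $d=d'$.

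\begin{lem}\label{lem:cell}
The set $S(I,J)$ is a finite, possibly empty, union of basic sets, and these can be computed.
\end{lem}

\begin{proof}
\emph{Germs.} Let $\alpha,\beta$ be the left ends of $I,J$. We list the germs allowed for an admissible map at $\alpha$. If exactly one of $\alpha,\beta$ is infinite, there are none. If both are infinite, they are the powers of $\sigma=\lambda$. If both are finite, they are the maps
\[
t\mapsto\beta+2^s(t-\alpha)\qquad\text{with}\quad\beta-2^s\alpha\in\D.
\]
Doubling permutes $\mathbb{Q}/\D$ with finite orbits. If $\pi$ is the length of the orbit of $\alpha$, the condition on $s$ defines either the empty set or one residue class modulo $\pi$, which we can find. Here we put $\sigma(t)=\alpha+2^\pi(t-\alpha)$.

In all cases the allowed germs, if there are any, form a computable coset $\gamma\langle\sigma\rangle$, and $\sigma$ commutes with $z$ near that end of $I$. So either all of them or none of them conjugate the germ of $z$ to that of $y$, and we find out by testing $\gamma$. The same holds at the right end. If at some end there is no conjugating germ, then $S(I,J)=\emptyset$. Otherwise let $\gamma_-\langle\sigma_-\rangle$ and $\gamma_+\langle\sigma_+\rangle$ be the two cosets. As the germs of $z$ and $y$ are conjugate, $z|_I$ is the identity if and only if $y|_J$ is.

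\smallskip
\emph{Identity cells.} Suppose both are the identity. Choose dyadic points $t_-<t_+$ of $I$, close enough to its ends that $\gamma_-(t_-)<\gamma_+(t_+)$. Joining $\gamma_-$ to $\gamma_+$ by a dyadic homeomorphism on $[t_-,t_+]$ gives a conjugator. Neither end of $I$ is a non-dyadic cut point, so $S(I,J)=\{(0,0)\}$.

\smallskip
\emph{Other cells.} Now every $z$-orbit in $I$ and every $y$-orbit in $J$ runs from one end to the other. Hence each of $\gamma_\pm$ extends uniquely to a map $g_\pm\colon I\to J$ with $g_\pm z=yg_\pm$, namely
\[
g_\pm(t)=y^{-n}\gamma_\pm z^n(t)
\]
for any $n\in\Z$ such that $z^n(t)$ is close enough to the relevant end. This map is increasing, dyadic and computable on compact subintervals. It is onto, since its image is a $y$-invariant subinterval of $J$. In the same way $\sigma_-$ and $\sigma_+$ extend to dyadic homeomorphisms $a$ and $b$ of $I$ commuting with $z$. These have no fixed points, because their fixed sets are $z$-invariant and avoid a neighborhood of one end.

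By uniqueness of extensions, the conjugators $I\to J$ are exactly the elements of $g_-\langle a\rangle\cap g_+\langle b\rangle$. Thus they correspond to the solutions of
\[
ca^k=b^\ell,\qquad\text{where } c=g_+^{-1}g_- .
\]
The maps $a,b,c$ commute with $z$. Let $\zeta$ be whichever of $z^{\pm1}$ moves the points of $I$ to the right. Choose a dyadic $t_0\in I$ and an increasing dyadic homeomorphism $H\colon[t_0,\zeta(t_0)]\to[0,1]$, and extend it to $H\colon I\to\R$ by the rule $H\zeta=\lambda H$. Conjugation by $H$ turns $a,b,c$ into elements of $\WT$, which we can compute because they are determined by their restrictions to $[0,1]$. So Lemma~\ref{lem:two} gives the set of solutions $(k,\ell)$ in the form $K+\Z w$.

The conjugator $g_-a^k=g_+b^\ell$ has exponents $(e_-+k\delta_-,\,e_++\ell\delta_+)$, where $e_\pm$ and $\delta_\pm$ are the exponents of $\gamma_\pm$ and $\sigma_\pm$. Hence $S(I,J)$ is a computable finite union of cosets of one group $\Z(d,d')$. Suppose that it is nonempty and that $dd'\neq0$. Then both ends of $I$ are non-dyadic cut points, and replacing a conjugator $h$ by $hz^n$ adds $n(M,M)$ to its exponents. Two of these infinitely many pairs lie in the same coset, so $d=d'$.
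\end{proof}

\subsection{Orientation preserving case: gluing with one counter}

Let $\Gamma$ be a finite directed graph, with loops and parallel edges allowed, whose edges are labeled by basic sets. A path with labels $S_1,\dots,S_n$ is \emph{successful} if there are integers $e_0,\dots,e_n$ with
\begin{equation}\label{eq:run}
e_0=e_n=0\qquad\text{and}\qquad(e_{r-1},e_r)\in S_r\quad(1\leqslant r\leqslant n).
\end{equation}

\begin{lem}\label{lem:counter}
We can decide whether $\Gamma$ has a successful path with given initial and final vertices.
\end{lem}

\begin{proof}
View $e_r$ as the content of a counter. Crossing an edge labeled $(e,e')+\Z(d,d')$ amounts to three steps:
\begin{itemize}
\item subtract $e$;
\item if $dd'=0$, add any multiple of $d$, test that the counter is zero, and add any multiple of $d'$; if $d=d'\neq0$, test that $d$ divides the counter;
\item add $e'$.
\end{itemize}
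Replace each edge by a path through new vertices carrying these instructions, with loops adding $\pm d$ or $\pm d'$ to supply the arbitrary multiples. To remove the divisibility tests, pair each vertex with the residue of the counter modulo a common multiple of the tested divisors, starting and ending with residue $0$. A divisibility test then becomes an edge adding $0$, present only at the residues which pass it. After subdivision, every edge is a zero test or adds one of $0,1,-1$.

Write $x\leadsto x'$ if some path from $x$ to $x'$ has no tests and has sum zero. Such a path of length at least two either splits into two shorter ones, or has first and last edges which cancel. So $\leadsto$ is the smallest reflexive and transitive relation which contains the edges adding $0$ and satisfies
\[
x\xrightarrow{\ \varepsilon\ }x_1\leadsto x_2\xrightarrow{-\varepsilon}x'
\quad\Longrightarrow\quad x\leadsto x'\qquad(\varepsilon=\pm1).
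\]
There are finitely many vertices, so we can compute it by applying these rules until nothing changes. A successful path exists exactly when the final vertex can be reached from the initial one by a sequence of steps $\leadsto$ and zero tests.
\end{proof}

\begin{prop}\label{prop:preserve}
Given $y,z,X,Y$ as in Subsection~\ref{ssec:cells}, we can decide whether there is a conjugator $X\to Y$.
\end{prop}

\begin{proof}
Near an infinite end of $X$ a conjugator is an integer translation, and so commutes with $z$. We therefore answer no unless $y=z$ near each infinite end of $X$. Assume that this holds.

If the cut points of $z$ are unbounded above, choose one of them, $p_+=q_+$, which lies in $Y$ and is so large that $y(t)=z(t)$ and $z(t+1)=z(t)+1$ for $t\geqslant p_+-1$. Let $W$ be the list of cells in $(p_+,p_++1)$, from left to right. Otherwise put $p_+=q_+=+\infty$ and let $W$ be empty. Symmetrically, if the cut points are unbounded below, choose one, $p_-=q_-<p_+$, such that $y(t)=z(t)$ and $z(t-1)=z(t)-1$ for $t\leqslant p_-+1$, and let $U$ list the cells in $(p_--1,p_-)$. Otherwise put $p_-=p$ and $q_-=q$, and let $U$ be empty. Finally, let $V_z$ list the cells of $z$ in $(p_-,p_+)$, and let $V_y$ list those of $y$ in $(q_-,q_+)$. All four lists are finite and computable.

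A \emph{window} of $z$ is an interval $(p_--i,\,p_++j)$ with integers $i,j\geqslant0$, where $i=0$ if $U$ is empty and $j=0$ if $W$ is empty. Windows of $y$ are defined using $q_\pm$.

\smallskip
\noindent\emph{Claim. A conjugator $X\to Y$ exists if and only if there are windows of $z$ and $y$ with the same number of cells, say $I_1,\dots,I_n$ and $J_1,\dots,J_n$ from left to right, such that \eqref{eq:run} has a solution for $S_r=S(I_r,J_r)$.}
\smallskip

Let $g$ be a conjugator. It maps the cells of $z$ to those of $y$ in order. Take a window of $z$ so large that $g$ is an integer translation on a neighborhood of each half-line of $X$ left outside it, and that its image is a window of $y$. Restrict $g$ to the cells of this window. The two exponents at each inner cut point agree, because $g$ has no non-dyadic breakpoint. The exponent at each end of the window is $0$, because either this is an end of $X$ or $g$ has slope $1$ there. This gives \eqref{eq:run}.

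Conversely, given \eqref{eq:run}, choose conjugators $I_r\to J_r$ with exponents $(e_{r-1},e_r)$. Map each half-line of $X$ outside the first window onto the corresponding half-line of $Y$ outside the second by a translation. By the choice of $p_\pm$ and $q_\pm$, this is an integer translation and it conjugates $z$ to $y$. Together these finitely many maps define a homeomorphism $g\colon X\to Y$ with $gz=yg$. At a non-dyadic junction the exponents agree, hence so do the slopes, and $g$ is affine there. So $g$ is admissible, and the claim is proved.

\smallskip
The cells of the window $(p_--i,\,p_++j)$ spell the word $U^iV_zW^j$, once each cell outside $(p_-,p_+)$ is replaced by its integer translate in $U$ or $W$. The same holds for $y$. By periodicity, these replacements do not change the sets $S(I,J)$.

Let $\Gamma_z$ be a directed path spelling $V_z$, with a cycle spelling $U$ attached at its first vertex and a cycle spelling $W$ at its last (an empty cycle is omitted). The paths from the first vertex to the last spell exactly the words $U^iV_zW^j$. Define $\Gamma_y$ in the same way. Let $\Gamma$ be the graph whose vertices are the pairs of a vertex of $\Gamma_z$ and a vertex of $\Gamma_y$. For each edge $x\xrightarrow{I}x'$ of $\Gamma_z$ and each edge $\xi\xrightarrow{J}\xi'$ of $\Gamma_y$, draw edges from $(x,\xi)$ to $(x',\xi')$ labeled by the basic sets which Lemma~\ref{lem:cell} provides for $S(I,J)$. By the claim, a conjugator exists if and only if $\Gamma$ has a successful path from the pair of first vertices to the pair of last vertices. Lemma~\ref{lem:counter} decides this.
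\end{proof}

\subsection{Orientation reversing case}

A decreasing element of $\WTEP_2$ has a unique fixed point, which is rational and computable, and it exchanges the two sides of that point. Its square lies in $\EP_2$.

\begin{lem}\label{lem:reverse}
Let $y,z\in\WTEP_2$ be decreasing, with $z(p)=p$, $y(q)=q$ and $yz^{-1}\in F$. There is $g\in F$ with $gz=yg$ if and only if there is an admissible map $h\colon(p,+\infty)\to(q,+\infty)$ with $hz^2=y^2h$.
\end{lem}

\begin{proof}
Any such $g$ sends $p$ to $q$, and we obtain $h$ by restriction. Conversely, given $h$, put $h(p)=q$ and define an increasing homeomorphism of $\R$ by
\[
g(t)=\begin{cases}h(t)& t\geqslant p,\\ yhz^{-1}(t)& t\leqslant p.\end{cases}
\]
For $t\geqslant p$ we have $gz(t)=yh(t)=yg(t)$. For $t\leqslant p$ we have
\[
gz(t)=hz^2z^{-1}(t)=y^2hz^{-1}(t)=yg(t).
\]
It remains to see that $g\in F$. Near $+\infty$ we have $h=\lambda^\ell$ for an integer $\ell$. So near $-\infty$ we have $g=y\lambda^\ell z^{-1}=\lambda^{-\ell}yz^{-1}$, which is an integer translation. The only possible non-dyadic breakpoint of $g$ is $p$. If $p\notin\D$, then $q\notin\D$, so $z$ and $y$ are affine near $p$ and $q$. Differentiating $hz^2=y^2h$ on the right of $p$ gives $z'(p)^2=y'(q)^2$. Both slopes are negative, so they are equal, and $g$ has the same slope on the two sides of $p$.
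\end{proof}

\subsection{The algorithm for the TCP}

We can now assemble the proof.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.} \emph{The twisted conjugacy problem is solvable in Thompson's group $F$.}

\begin{proof}
Let $u,v\in F$ and $\varphi\in\Aut(F)$ be given. Enumerate the elements $\tau\in\WTEP_2$ until $\tau^{-1}x\tau=\varphi(x)$ holds for both standard generators $x$ of $F$. The search ends by Theorem~\ref{thm:brin}. With $y=u\tau^{-1}$ and $z=v\tau^{-1}$, equation \eqref{eq:TCP} reads $gz=yg$.

If $\tau$ is increasing, Proposition~\ref{prop:preserve} with $X=Y=\R$ decides whether there is a solution $g\in F$. If $\tau$ is decreasing, then so are $y$ and $z$, and $yz^{-1}=uv^{-1}\in F$. By Lemma~\ref{lem:reverse}, it suffices to apply Proposition~\ref{prop:preserve} to $y^2$ and $z^2$, with $p$ and $q$ the fixed points of $z$ and $y$.
\end{proof}

When the answer is positive, a twisted conjugator can be found by enumerating $F$.

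\section{Extensions of $F$}\label{sec:ext}

We close with the other principal result of \cite{BuMV}. The construction is essentially the one obtained there from \cite{BoMV}, and rests on Mihailova's subgroup \cite{Mih}. We only verify it directly.

\begin{thm}[Burillo--Matucci--Ventura, \cite{BuMV}]
Some extension of $F$ by a free group of finite rank has unsolvable conjugacy problem.
\end{thm}

\begin{proof}
Reducing the two tails of a map modulo $\Z$ gives a homomorphism $\rho\colon\EP_2\to T\times T$ with kernel $F$, which maps $\WT$ onto the diagonal $\Delta$. We can compute a preimage of any pair: take lifts $f_\pm\in\WT$ with $f_-(0)<f_+(1)$, and join them by a dyadic homeomorphism on $[0,1]$.

Let $Q=\langle s_1,\dots,s_n\mid r_1,\dots,r_m\rangle$ have unsolvable word problem. Since $T$ contains non-abelian free groups, we may regard the free group $\Phi$ on the $s_i$ as a subgroup of $T$. The group
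\[
P=\{(u,v)\in\Phi\times\Phi\mid u=v\text{ in }Q\}
\]
is generated by the pairs $(s_i,s_i)$ and $(1,r_j)$. Let the free group of rank $n+m$ act on $F$ through conjugation by preimages of these pairs, and let $G$ be the semidirect product. Two elements of $F$ are conjugate in $G$ exactly when they are conjugate under $\rho^{-1}(P)$.

Given $w\in\Phi$, compute $f$ with $\rho(f)=(1,w)$. The centralizer of $\lambda$ in $\EP_2$ is $\WT$, so the elements $\lambda$ and $f\lambda f^{-1}$ of $F$ are conjugate in $G$ if and only if $f\in\rho^{-1}(P)\,\WT$. This means that $(1,w)\in P\Delta$, that is, $w=vu^{-1}$ for some $(u,v)\in P$. The last condition holds exactly when $w=1$ in $Q$, which is undecidable.
\end{proof}

\end{document}
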